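\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\DAlg}{\mathsf{DAlg}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\RG}{R\Gamma}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

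\title{Affine stacks are not determined by their $E_\infty$-cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that Mandell's theorem does not extend from spaces to affine stacks. Over any field $k$ of characteristic $p$ we construct pairwise inequivalent pointed connected affine stacks, indexed by $\mathbb{P}^1(k)$, which have the same augmented $E_\infty$-algebra of cochains and the same tensor $\infty$-category of perfect complexes. They are $(2p-1)$-truncated, and this is optimal. We also construct non-isomorphic projective quasi-smooth derived schemes with the same underlying spectral scheme.
\end{abstract}

\tableofcontents

\section*{Introduction}

The project of describing a homotopy type by its algebra of cochains was carried out rationally by Quillen and Sullivan. Away from characteristic zero one must first choose a notion of commutative algebra, and two choices have been successful. Mandell used $E_\infty$-algebras \cite{Man01}, and proved that two nilpotent spaces of finite type are equivalent if their integral cochains are equivalent as $E_\infty$-algebras \cite{Man06}. To\"en used cosimplicial commutative algebras, whose spectra are the \emph{affine stacks} \cite{Toe06}. These include the affinizations of spaces, and also objects with no topological counterpart, such as the unipotent homotopy types of varieties in characteristic $p$ \cite{MR}. The same choice separates spectral from derived algebraic geometry.

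The forgetful functor from the second kind of algebra to the first is an equivalence in characteristic zero, and is known not to be fully faithful in general (see \cite[\S 25.1.2]{SAG} for the connective case). This does not say whether it identifies distinct objects. Indeed, the integral cochain functor of \cite{Man06} is not full either, and yet it is a complete invariant. Similarly, commutative dg-algebras in characteristic zero are determined by their underlying associative algebras \cite{CPRW}. One is thus led to the following question.
\begin{quote}
\emph{Is an affine stack determined, up to equivalence, by its $E_\infty$-algebra of cochains?}
\end{quote}
For connected stacks over a field, this asks whether the stack is determined by its tensor $\infty$-category of perfect complexes. A positive answer would be a weak form of Tannakian reconstruction, in the spirit of \cite{BHL}. As far as we know the question has not been decided. The closest negative result is due to Flynn-Connolly \cite{FC}, and concerns a different structure, that of strictly commutative dg-algebras.

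We answer the question negatively in every positive characteristic. Theorem \ref{t:stacks} gives a family of pairwise inequivalent pointed connected affine stacks, indexed by $\mathbb{P}^1(k)$, with a single augmented $E_\infty$-algebra of cochains. Their homotopy sheaves are group schemes of finite type which vanish above degree $2p-1$. Proposition \ref{p:sharp} shows that $2p-1$ cannot be lowered. The same construction, in a different degree, gives two non-isomorphic projective quasi-smooth derived schemes with isomorphic spectral schemes (Theorem \ref{t:schemes}). In particular, such a derived scheme is not determined by its tensor $\infty$-category of quasi-coherent complexes.

All these examples are torsors under the kernel of Frobenius on a shifted vector bundle. The main point is that an equation $x^p=t$ may have a solution in the $E_\infty$ sense without having one in the strict sense (Proposition \ref{p:torsor}). This happens when $t$ is divisible by a characteristic class
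$$e_V\in \Ext^{2p-2}(V^{(1)},V^{(1)}).$$
Self-extensions of the Frobenius twist were studied by Friedlander and Suslin \cite{FS}, and their interaction with the Frobenius of a cosimplicial algebra is central in work of Petrov \cite{Pet}. Producing unexpected equivalences from a $k$-invariant that dies under a forgetful functor is an idea of Dugger and Shipley \cite{DS}, who applied it to associative dg-algebras and ring spectra. Two finer questions that we leave open are recorded in Remark \ref{r:final}.

\section{Derived algebras and $E_\infty$-algebras}

Throughout, $k$ is a field of characteristic $p>0$, and stacks are taken for the fpqc topology. We write $\pi_i=H^{-i}$. An object is \emph{$c$-connective} if $\pi_i=0$ for $i<c$, and \emph{coconnective} if $\pi_i=0$ for $i>0$. In this section $S$ is a $k$-scheme or the classifying stack of an affine algebraic group scheme over $k$. For $E\in\QCoh(S)$ we denote by $E^{(1)}$ its pull-back along the absolute Frobenius of $S$.

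\subsection{The two symmetric algebras}

There are two monads on $\QCoh(S)$, and a morphism between them:
$$\Sym(E)=\bigoplus_{j\geq 0}(E^{\otimes j})_{h\Sigma_j}\longrightarrow \LSym(E)=\bigoplus_{j\geq 0}\LSym^j(E).$$
Here $\LSym^j$ is the derived functor of the usual $j$-th symmetric power of vector bundles. The morphism is an equivalence on the summands with $j<p$. Algebras over the first monad are $E_\infty$-algebras, and algebras over the second will be called \emph{derived algebras}. The forgetful functor
$$U\colon \DAlg(S)\longrightarrow\CAlg(S)$$
preserves limits and colimits. We refer to \cite[\S 4.2]{Rak} and \cite{BCN} for these facts over a ring, and to \cite[\S 2.1]{NT} over a stack. We also use the graded variants, and call the extra grading the \emph{weight}.

Deriving the map $v\mapsto v^p$ gives a natural transformation
$$\iota_E\colon E^{(1)}\longrightarrow \LSym^p(E),$$
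and hence a morphism of derived algebras
$$\varphi_E\colon \LSym(E^{(1)})\longrightarrow\LSym(E).$$
Its source and target are coproduct preserving functors of $E$. Since every $E$ is naturally a cogroup object, $\varphi_E$ is a morphism of cogroup objects, and so is $U\varphi_E$.

For a vector bundle $V$, the spectrum of $\varphi_V$ is the relative Frobenius $V^\vee\to V^{\vee(1)}$. For $n\geq 0$, the spectrum of $\varphi_{V[-n]}$ is its $n$-fold delooping $K(V^\vee,n)\to K(V^{\vee(1)},n)$ over $S$.

\subsection{Cells}

Let $A$ be a graded $E_\infty$-algebra over $S$ with $A_0=\OO$ and $A_w=0$ for $w<0$. It is canonically augmented. We write $Q(A)$ for its derived indecomposables. The functor $Q$ preserves colimits of augmented algebras and sends $\Sym(E)$ to $E$.

\begin{lem}\label{l:cells}
The algebra $A$ is the colimit of a sequence $\OO=A^{[0]}\to A^{[1]}\to\cdots$ of graded $E_\infty$-algebras with
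$$A^{[w]}=A^{[w-1]}\otimes_{\Sym(W_w[-1])}\OO,$$
where $W_w=\cofib(A^{[w-1]}_w\to A_w)$ is placed in weight $w$. Moreover $W_w\simeq Q(A)_w$.
\end{lem}

\begin{proof}
Suppose that $A^{[w-1]}\to A$ has been constructed and is an equivalence in weights $<w$. The map $W_w[-1]\to A^{[w-1]}$ comes with a null-homotopy in $A$. This gives a morphism from the displayed push-out to $A$, which is an equivalence in weights $\leq w$. Applying $Q$ to the push-outs gives the last assertion.
\end{proof}

For any graded $E_\infty$-algebra $B$ we get fiber sequences of spaces of graded maps
\begin{equation}\label{e:tower}
\Map(A^{[w]},B)\longrightarrow\Map(A^{[w-1]},B)\longrightarrow\Map(W_w[-1],B_w).
\end{equation}
Thus a morphism extends from $A^{[w-1]}$ to $A^{[w]}$ if $\pi_0\Map(W_w[-1],B_w)=0$. A homotopy between the restrictions of two morphisms extends if $\pi_0\Map(W_w,B_w)=0$.

We apply this to $A=U\LSym(E)$, with $E$ in weight $1$, and write $W_w(E)$ for the resulting objects. We have $A^{[p-1]}=\Sym(E)$. Hence $W_1(E)=E$, $W_w(E)=0$ for $1<w<p$, and
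$$W_p(E)=\cofib\big((E^{\otimes p})_{h\Sigma_p}\to\LSym^p(E)\big).$$

\begin{lem}\label{l:conn}
The functors $W_w$ are exact. For a vector bundle $V$ the following hold.
\begin{enumerate}
\item The object $W_p(V)$ is $(2p-2)$-connective, its homotopy sheaves are vector bundles, and $\pi_{2p-2}W_p(V)\simeq V^{(1)}$.
\item For $w>p$, the object $W_w(V)$ is $(2p-1)$-connective.
\end{enumerate}
\end{lem}

\begin{proof}
The composite $Q\circ U\circ\LSym$ preserves colimits, so its graded pieces are exact.

The map $(V^{\otimes p})_{h\Sigma_p}\to \LSym^p(V)$ is the projection to $\pi_0$. A local basis of $V$ decomposes $V^{\otimes p}$ into permutation modules induced from Young subgroups. All of these subgroups have order prime to $p$, except those belonging to the tensors $v^{\otimes p}$. Therefore $v\mapsto v^{\otimes p}$ induces the usual natural isomorphisms
$$H_j(\Sigma_p,\mathbb{F}_p)\otimes V^{(1)}\simeq H_j(\Sigma_p,V^{\otimes p}),\qquad j>0.$$
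The first non-zero group $H_j(\Sigma_p,\mathbb{F}_p)$ with $j>0$ is $H_{2p-3}\simeq\mathbb{F}_p$. This proves (1).

Assertion (2) is local, and $W_w$ is additive and commutes with base change. We may thus take $S=\Spec\,k$ and $V=k$. The algebra $k[x]$ is the monoid algebra of $\mathbb{N}$, and its $E_\infty$-indecomposables are given by
$$Q(k[x])\simeq k\otimes_{\mathbb{S}}\mathbb{Z},$$
where $\mathbb{S}$ is the sphere spectrum \cite{BM,RR}. The choice of augmentation is irrelevant here, by translation. In degrees $\leq 2p-2$, the mod $p$ homology of the Eilenberg--Mac Lane spectrum $\mathbb{Z}$ has one class in degree $0$, one in degree $2p-2$, and no others. These are accounted for by $W_1$ and $W_p$.
\end{proof}

\begin{df}\label{d:e}
For a vector bundle $V$, we let $e_V$ be the composite
$$V^{(1)}\xrightarrow{\ \iota_V\ }\LSym^p(V)\longrightarrow W_p(V)\longrightarrow\tau_{\leq 2p-2}W_p(V)\simeq V^{(1)}[2p-2].$$
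\end{df}

By Lemma \ref{l:conn}(1), the class $e_V$ is compatible with pull-backs. We show in the appendix that it is non-zero for the regular representation of $\alpha_p$.

\subsection{Frobenius torsors}

Fix a vector bundle $V$ on $S$ and an integer $n\geq 0$, and put $E=V[-n]$. Let $B=\bigoplus_{j\geq 0}B_j$ be a graded derived algebra with $B_0=\OO$. A map $t\colon E^{(1)}\to B_1$ extends to a morphism of derived algebras $\tilde t\colon\LSym(E^{(1)})\to B$. We set
$$Z_t=\LSym(E)\otimes_{\LSym(E^{(1)})}B,$$
using $\varphi_E$ on the left and $\tilde t$ on the right. This is the $B$-algebra obtained by adjoining a solution of $x^p=t$. It is graded, with $E$ in weight $1$, $E^{(1)}$ in weight $p$ and $B_j$ in weight $pj$.

\begin{prop}\label{p:torsor}
Assume the following.
\begin{enumerate}
\item For $j\geq 2$ and $i\geq 2p-2-n$, we have $\pi_iB_j=0$.
\item There is a map $m\colon V^{(1)}[2p-2-n]\to B_1$ with $t\simeq m\circ e_V[-n]$.
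\end{enumerate}
Then $UZ_t\simeq UZ_0$ as graded $E_\infty$-algebras under $UB$.
\end{prop}

\begin{proof}
Put $A=U\LSym(E)$ and $A'=U\LSym(E^{(1)})$. We first construct a graded $E_\infty$-morphism $s\colon A\to UB$. Killing $A^{[p-1]}$ in $A^{[p]}$ gives a morphism $A^{[p]}\to\Sym(W_p(E))$. Compose it with the morphism to $UB$ defined by
$$W_p(E)\simeq W_p(V)[-n]\longrightarrow V^{(1)}[2p-2-n]\xrightarrow{\ m\ }B_1.$$
For $w>p$, the object $W_w(E)[-1]$ is $(2p-2-n)$-connective by Lemma \ref{l:conn}. By assumption (1), all its maps to the weight $w$ part of $B$ are null. So \eqref{e:tower} extends our morphism from $A^{[p]}$ to $A$. This is $s$.

We claim that $s\circ U\varphi_E\simeq U\tilde t$. The composite $E^{(1)}\to\LSym^p(E)\to W_p(E)$ is a natural transformation between exact functors of $E$, so it commutes with shifts. The restriction of $s\circ U\varphi_E$ to $E^{(1)}$ is therefore $m\circ e_V[-n]\simeq t$. Thus the two morphisms are homotopic on $\Sym(E^{(1)})$. The remaining cells of $A'$ are the objects $W_j(E^{(1)})$ with $j\geq 2$, placed in weight $pj$. They are $(2p-2-n)$-connective, so all their maps to $B_j$ are null. The homotopy extends to $A'$ by \eqref{e:tower}, which proves the claim.

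For a graded $E_\infty$-algebra $C$ under $UB$, composition with $U\varphi_E$ is a morphism of group objects in spaces
$$\Map(A,C)\longrightarrow\Map(A',C),$$
natural in $C$. As $U$ preserves push-outs, its kernel is corepresented by $UZ_0$, and its fiber over the point given by $U\tilde t$ is corepresented by $UZ_t$. By the claim, $s$ gives a natural point of the latter fiber. Translation by this point identifies the two functors, and we conclude by the Yoneda lemma.
\end{proof}

\section{Failure of reconstruction}

\subsection{Derived schemes}

We begin with the case $n=0$. Recall that a derived $k$-scheme is \emph{quasi-smooth} if it is locally the derived zero locus of finitely many functions on a smooth $k$-scheme.

\begin{thm}\label{t:schemes}
There are two projective quasi-smooth derived $k$-schemes $Y_0$ and $Y_1$ which are not isomorphic, but whose underlying spectral $k$-schemes are isomorphic. In particular $\QCoh(Y_0)\simeq\QCoh(Y_1)$ as $k$-linear symmetric monoidal $\infty$-categories, compatibly with the $t$-structures.
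\end{thm}

\begin{proof}
By Corollary \ref{c:proj}, there are a smooth projective variety $S$, a vector bundle $V$, a line bundle $L$ and a map $\lambda\colon V^{(1)}\to L$ such that
$$t=\lambda[2p-2]\circ e_V\colon V^{(1)}\longrightarrow L[2p-2]$$
is non-zero. Put $M=L\oplus\OO^{2p-3}$ and
$$C=\LSym(M[1])=\bigoplus_{i=0}^{2p-2}(\wedge^iM)[i].$$
The invariants of $\mu_{2p-2}\subset\Gm$ form a graded derived algebra $B=\OO\oplus L[2p-2]$ with a morphism to $C$. We take $B_1=L[2p-2]$, so that $B_j=0$ for $j\geq 2$. Define
$$Y_0=\Spec_S(Z_0\otimes_BC),\qquad Y_1=\Spec_S(Z_t\otimes_BC).$$
The derived scheme $\Spec_SC$ is the derived zero locus of the zero section of $M^\vee$. Each $Y_i\to\Spec_SC$ is a base change of the finite flat lci morphism $V^\vee\to V^{\vee(1)}$. So the $Y_i$ are quasi-smooth and finite over $S$, with reduced subscheme $S$. Their spectral schemes are isomorphic by Proposition \ref{p:torsor}.

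To distinguish them, let $Y$ be any derived $k$-scheme, let $F$ be its absolute Frobenius, and let $I$ be the fiber of $\OO_Y\to\OO_{Y_{red}}$. Consider the morphism of $\OO_Y$-modules
$$\theta_Y\colon F^*I\longrightarrow F^*\OO_Y=\OO_Y.$$
Whether $\theta_Y$ is null depends only on the isomorphism class of $Y$. It is null if $F$ factors through $Y_{red}\to Y$, because the pull-back of $I\to\OO_Y$ to $Y_{red}$ is null.

The derived scheme $Y_0$ is the fiber product over $S$ of the Frobenius kernel of $V^\vee$ and of the $\Spec_S\LSym(N[1])$, where $N$ runs through the given line bundle summands of $M$. The relative Frobenius of each factor goes through its zero section. This is clear for the Frobenius kernel. For the other factors it holds because $\LSym(N[1])=\OO\oplus N[1]$ has no part of weight $p$. Hence $F$ factors through $S$, and $\theta_{Y_0}$ is null.

On $Y_1$, the tautological map $V\otimes\OO_{Y_1}\to\OO_{Y_1}$ lifts to $I$. If $\theta_{Y_1}$ were null, the Frobenius pull-back of this map would be null. By adjunction, so would be the composite
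\begin{equation}\label{e:null}
V^{(1)}\xrightarrow{\ \iota_V\ }\LSym^p(V)\longrightarrow Z_t\otimes_BC
\end{equation}
in $\QCoh(S)$. Give $M$ the weight $p/(2p-2)$, so that $Z_t\otimes_BC$ is graded. Its part of weight $p$ is the cofiber of
$$(\iota_V,-t,0)\colon V^{(1)}\longrightarrow(\LSym(V)\otimes C)_p=\LSym^p(V)\oplus L[2p-2]\oplus R,$$
where $R$ is the sum of the mixed terms. The vanishing of \eqref{e:null} would give an endomorphism $u$ of $V^{(1)}$ with $(\iota_V,0,0)=(\iota_V,-t,0)\circ u$. Since $\iota_V$ is an injective map of sheaves, we would get $u=\mathrm{id}$ and then $t=0$. This is a contradiction, so $\theta_{Y_1}$ is not null.
\end{proof}

\subsection{Affine stacks}

For a stack $X$ we write $\OO(X)=\RG(X,\OO)$. For a derived $k$-algebra $A$, we write $\Spec\,A$ for the stack $R\mapsto\Map_{\DAlg(k)}(A,R)$ on ordinary $k$-algebras. We use the following facts.
\begin{enumerate}
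\item[(A1)] Coconnective derived algebras are the same as cosimplicial commutative algebras up to quasi-isomorphism \cite{MM}. For such an algebra $A$ we have $A\simeq\OO(\Spec\,A)$ \cite[\S 2.2]{Toe06}. The stacks of this form are the \emph{affine stacks}.
\item[(A2)] A pointed connected stack over $k$ is affine if and only if its homotopy sheaves are unipotent affine group schemes \cite[\S 2.4]{Toe06}.
\item[(A3)] Let $A$ be an augmented coconnective $k$-algebra with $H^0(A)=k$. If $M$ and $N$ are coconnective $A$-modules, so is $M\otimes_AN$. Indeed, the bar filtration has graded pieces $M\otimes(\bar A[1])^{\otimes j}\otimes N$, with $\bar A$ the augmentation ideal.
\end{enumerate}

\begin{thm}\label{t:stacks}
There are pointed connected affine stacks $X_z$ over $k$, indexed by $z\in\mathbb{P}^1(k)$, with the following properties.
\begin{enumerate}
\item The homotopy sheaves of $X_z$ are group schemes of finite type, and are trivial in degrees other than $1$, $2$ and $2p-1$.
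\item The augmented $E_\infty$-algebras $U\OO(X_z)$ over $k$ are all equivalent.
\item For $z\neq z'$, the stacks $X_z$ and $X_{z'}$ are not equivalent, even after forgetting the base points and extending the ground field.
\end{enumerate}
\end{thm}

Put $G=\alpha_p$, $H=\alpha_p^2$ and $\Pi=G\times H$. Subgroup schemes of $\Pi$ correspond to subspaces of $\Lie\,\Pi=k^3$, and the automorphisms of $\Pi$ form the group $GL_3(k)$. The following representation will serve to rigidify $\Pi$.

\begin{lem}\label{l:rigid}
There is a finite dimensional representation $N$ of $\Pi$ such that, over any extension of $k$, every automorphism $\gamma$ of $\Pi$ with $\gamma^*N\simeq N$ is a scalar.
\end{lem}

\begin{proof}
Let $\Pi_1,\dots,\Pi_4$ be the subgroups given by the three coordinate axes and the diagonal of $k^3$. Put $N=\bigoplus_{i=1}^4\OO(\Pi/\Pi_i)^{\oplus i}$. A non-zero $D\in\Lie\,\Pi$ acts by zero on $\OO(\Pi/\Pi_i)$ if $D\in\Lie\,\Pi_i$. Otherwise this module is free over $k[D]/D^p$. So the number of Jordan blocks of size one of $D$ on $N$ is $ip^2$ if $D\in\Lie\,\Pi_i$, and is zero if $D$ lies on none of the four lines. It follows that $\gamma$ preserves each of the four lines, and is therefore a scalar.
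\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stacks}]
Let $S=BG$, let $V$ be the regular representation of $G$, and let $n=2p-1$. The representation $V^{(1)}$ is trivial, and $e_V\neq 0$ by Proposition \ref{p:nonzero}. We can thus choose $\lambda\colon V^{(1)}\to\OO$ such that
$$\epsilon=\lambda[2p-2]\circ e_V\in H^{2p-2}(BG,V^{\vee(1)})$$
is non-zero. For each line $z$ in the plane $H^1(BH,\OO)=\Hom(H,\Ga)$ choose a generator $\chi_z$, and put
$$t_z=\epsilon\times\chi_z\in H^n(B\Pi,V^{\vee(1)}).$$
Let $P\to B\Pi$ be the relative Eilenberg--Mac Lane stack $K(N,2)$, with $N$ as in Lemma \ref{l:rigid}. The class $t_z$ gives a morphism $P\to K(V^{\vee(1)},n)$ over $BG$, and we define
$$X_z=P\times_{K(V^{\vee(1)},n)}K(V^\vee,n).$$
The fiber of $X_z\to P$ is $K(\alpha_p^p,n)$, and $n\geq 3$. So $X_z$ is connected, and its non-trivial homotopy sheaves are $\pi_1=\Pi$, the vector group $\pi_2=N$, and $\pi_n=\alpha_p^p$. It is pointed by the zero sections, and affine by (A2). This proves (1).

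For (2), let $B=\OO_{BG}\otimes\OO(BH)$, graded by the homotheties of $H$. We have $B_0=\OO$ and $B_1=\OO\otimes\Hom(H,\Ga)[-1]$. These two pieces contain all of $H^0$ and $H^1$ of $BH$. Hence $\pi_iB_j=0$ for $j\geq 2$ and $i\geq -1=2p-2-n$. The class $t_z$ is a map $V^{(1)}[-n]\to B_1$ which factors through $e_V[-n]$. Proposition \ref{p:torsor} therefore gives $UZ_{t_z}\simeq UZ_0$ under $UB$. This equivalence is graded, so it respects the augmentations.

The fiber of $P\to BG$ is an affine stack by (A2). Thus $P$ is the relative spectrum of a coconnective derived $B$-algebra $C$ on $BG$, and $X_z$ is the relative spectrum of $Z_{t_z}\otimes_BC$. The latter algebra is coconnective by (A3). Applying (A1) over the terms of the nerve of $\Spec\,k\to BG$, we obtain
$$\OO(X_z)\simeq\RG(BG,Z_{t_z}\otimes_BC).$$
As an augmented $E_\infty$-algebra this is $\RG(BG,UZ_0\otimes_{UB}UC)$, which does not depend on $z$.

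We turn to (3). Let $H'\subset H$ be a subgroup of order $p$, and put $\Pi'=G\times H'$. We claim that
\begin{equation}\label{e:section}
X_z\to B\Pi\ \text{ has a section over }B\Pi'\quad\Longleftrightarrow\quad H'=\ker\chi_z.
\end{equation}
Since $P\to B\Pi$ has a section, the left hand side holds exactly when the restriction of $t_z$ lies in the image of Frobenius
$$H^n(B\Pi',V^\vee)\longrightarrow H^n(B\Pi',V^{\vee(1)}).$$
A normalized $n$-cochain is a vector of functions on $(\Pi')^n$ that vanish at the origin. The $p$-th power of such a function is zero, so this image is zero. By the K\"unneth formula, the restriction of $t_z=\epsilon\times\chi_z$ vanishes if and only if $\chi_z$ vanishes on $H'$. This proves \eqref{e:section}, over any extension of $k$.

Suppose now that $X_z$ and $X_{z'}$ become equivalent over an extension $K$, which we may take algebraically closed. The space $X_{z'}(K)$ is connected, so we may assume that the equivalence is pointed. On $\pi_1$ it induces an automorphism $\gamma$ of $\Pi$. On the Lie algebra of $\pi_2$ it induces an isomorphism $\gamma^*N\simeq N$. By Lemma \ref{l:rigid}, $\gamma$ is a scalar, and so preserves every subgroup $\Pi'$. Then \eqref{e:section} gives $\ker\chi_z=\ker\chi_{z'}$, that is, $z=z'$.
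\end{proof}

We record the algebraic and the Tannakian forms of the theorem.

\begin{cor}\label{c:main}
The cosimplicial commutative $k$-algebras $\OO(X_z)$ are pairwise inequivalent, and become equivalent as $E_\infty$-algebras. The $k$-linear symmetric monoidal $\infty$-categories $\Perf(X_z)$ are all equivalent, compatibly with their fiber functors and $t$-structures.
\end{cor}

\begin{proof}
The first statement follows from the theorem and (A1). Let $X$ be a pointed connected affine stack. A perfect complex on $X$ has finitely many non-zero homotopy sheaves, and these are finite dimensional representations of $\pi_1(X)$. As $\pi_1(X)$ is unipotent, $\Perf(X)$ is generated by its unit. It is therefore the symmetric monoidal $\infty$-category of perfect modules over $U\OO(X)$. The fiber functor is base change along the augmentation, and it determines the $t$-structure. The second statement thus follows from part (2) of the theorem.
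\end{proof}

\subsection{The range in which reconstruction holds}

The degree $2p-1$ in Theorem \ref{t:stacks} is the smallest possible.

\begin{prop}\label{p:sharp}
Let $X$ and $Y$ be pointed connected affine stacks over $k$. Assume that the group schemes $\pi_i(X)$ are of finite type, and trivial for $i>2p-2$. Then the space of pointed maps $Y\to X$ is equivalent to the space of augmented $E_\infty$-morphisms $U\OO(X)\to U\OO(Y)$. In particular, if these two augmented $E_\infty$-algebras are equivalent, then $X\simeq Y$.
\end{prop}

\begin{proof}
For an affine stack $T$, define a stack on ordinary $k$-algebras by
$$T^\sharp(R)=\Map_{\CAlg(k)}(U\OO(T),R).$$
There is a natural map $T\to T^\sharp$, and $\Map(Y,T^\sharp)\simeq\Map_{\CAlg(k)}(U\OO(T),U\OO(Y))$. It suffices to show that $X\to X^\sharp$ is a monomorphism. Indeed, since $Y$ is connected, every pointed map $Y\to X^\sharp$ then factors uniquely through $X$. The last assertion follows because a map of affine stacks is an equivalence as soon as it is one on cochains.

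First let $K=K(\Ga,j)$ with $1\leq j\leq 2p-1$. Restriction along $\Sym(k[-j])\to U\LSym(k[-j])$ gives a retraction $K^\sharp\to K$. By \eqref{e:tower}, its fibers over $R$ are limits of towers whose successive fibers are empty or equivalent to $\Map(W_w(k)[-j],R)$, for $w\geq 2$. The objects $W_w(k)[-j]$ are $(-1)$-connective by Lemma \ref{l:conn}. So the retraction is $1$-truncated, and its section $K\to K^\sharp$ is $0$-truncated. In other words, the diagonal $K\to K\times_{K^\sharp}K$ is a monomorphism.

Next, let $T$ be an affine stack such that $T\to T^\sharp$ is a monomorphism, and let $T'$ be the fiber of a map $T\to K$. By (A1) and (A3), $T'$ is affine with $\OO(T')=\OO(T)\otimes_{\OO(K)}k$. As $U$ preserves push-outs, the map $T'\to T'^\sharp$ is the composite
$$T\times_K*\longrightarrow T\times_{K^\sharp}*\longrightarrow T^\sharp\times_{K^\sharp}*.$$
The first arrow is a base change of the above diagonal, and the second is a base change of $T\to T^\sharp$. Thus $T'\to T'^\sharp$ is a monomorphism.

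It remains to reach $X$ from the point in finitely many such steps. A unipotent algebraic group has a central series whose quotients embed in $\Ga$. Apply this to $\pi_1(X)$ and to the groups $\pi_i(X)\rtimes\pi_1(X)$ for $i\geq 2$. The Postnikov tower of $X$ is then refined to a finite tower in which each stage is the fiber of a map $c\colon T\to K(J,i+1)$, with $J\subset\Ga$ a closed subgroup and $1\leq i\leq 2p-2$. If $J=\Ga$ this is one step. Otherwise $\Ga/J\simeq\Ga$, and we use two steps. We first take the fiber $T'$ of $T\to K(\Ga,i+1)$, and the fiber of $c$ is then the fiber of the induced map $T'\to K(\Ga/J,i)$.
\end{proof}

\begin{rmk}\label{r:final}
Two questions are not settled here. The stacks $X_z$ are nilpotent, like the spaces of \cite{Man06}, but their fundamental group is used in the construction, and we have not produced simply connected examples. Also, Proposition \ref{p:sharp} uses the augmentation. We make no claim about $(2p-2)$-truncated stacks whose $E_\infty$-cochains are equivalent only as non-augmented algebras.
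\end{rmk}

\appendix

\section{Non-vanishing of the class $e_V$}

Representations of $\alpha_p$ are modules over the Hopf algebra $\Lambda=k[D]/D^p$, with $D$ primitive. The regular representation $V$ has a basis $v_i=D^iv_0$, for $0\leq i\leq p-1$.

\begin{prop}\label{p:nonzero}
For the regular representation $V$ of $\alpha_p$, the class $e_V$ is non-zero.
\end{prop}

\begin{proof}
Give $D$ degree $1$ and $v_i$ degree $i$. This makes $V$ a representation of $\alpha_p\rtimes\Gm$. The $\Ext$ groups for this group are direct summands of those for $\alpha_p$, so we may work with graded $\Lambda$-modules. Call such a module \emph{small} if it is concentrated in degrees $\leq p(p-1)$.

The module $V^{(1)}$ is a sum of trivial modules placed in degrees $0,p,\dots,p(p-1)$. Let $R_\bullet\to V^{(1)}$ be its minimal free resolution. The minimal resolution of $k$ has differentials $D$ and $D^{p-1}$ alternately. Its term of index $2i$ is generated in degree $ip$, and its term of index $2i+1$ in degree $ip+1$. Consequently:
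\begin{equation}\label{e:small}
\text{for } i\geq 2p-1,\text{ every graded map from }R_i\text{ to a small module is zero.}
\end{equation}

Using the bar resolution, represent $(V^{\otimes p})_{h\Sigma_p}$ by a complex $T_\bullet$ of finite sums of copies of $V^{\otimes p}$, with $T_0=V^{\otimes p}$. Its terms are small. They are also free over the Hopf algebra $\Lambda$, hence injective.

Suppose that $e_V=0$. Then $V^{(1)}\to W_p(V)$ lifts to $\tau_{\geq 2p-1}W_p(V)$. This object is represented by a complex of small modules with indices $\geq 2p-1$, so the lift is zero by \eqref{e:small}. It follows that $\iota_V\colon V^{(1)}\to H_0(T_\bullet)$ is induced by a chain map $f\colon R_\bullet\to T_\bullet$.

By \eqref{e:small} again, $f_i=0$ for large $i$. Suppose that $f_i=0$ for all $i>r$, with $r\geq 1$. Then $f_r$ vanishes on boundaries, so it factors through the image of $R_r$ in $R_{r-1}$. As $T_r$ is injective, we can write $f_r=h\circ d$ for some $h\colon R_{r-1}\to T_r$. Changing $f$ by the homotopy $h$ kills $f_r$. By descending induction we may assume that only $f_0$ is non-zero.

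Thus $\iota_V$ lifts to a graded $\Lambda$-linear map $V^{(1)}\to V^{\otimes p}$. In degree $0$, this lift must send the generator of $V^{(1)}$ to $v_0^{\otimes p}$. But $D$ acts by zero on $V^{(1)}$, whereas $D(v_0^{\otimes p})$ is a sum of $p$ distinct basis vectors. This is a contradiction.
\end{proof}

\begin{cor}\label{c:proj}
There are a smooth projective variety $S$ over $k$, a vector bundle $V$, a line bundle $L$ and a map $\lambda\colon V^{(1)}\to L$ such that $\lambda[2p-2]\circ e_V\neq 0$.
\end{cor}

\begin{proof}
By Proposition \ref{p:nonzero}, the class $e_V$ is non-zero for the universal bundle $V$ on $BGL_p$. Let $\mathbb{M}$ be the affine space of $p\times 3p$ matrices. The class stays non-zero on $[\mathbb{M}/GL_p]$, since the projection to $BGL_p$ has a section. The matrices of rank $<p$ have codimension $2p+1$ in $\mathbb{M}$. Removing them therefore does not change the cohomology of a vector bundle in degree $2p-2$. Hence $e_V\neq 0$ on the Grassmannian $S_0=\mathrm{Gr}(p,3p)$.

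Let $q\colon S\to S_0$ be the bundle of rank one quotients of $V^{(1)}$, with universal quotient $\lambda\colon q^*V^{(1)}\to L$. Since $Rq_*L\simeq V^{(1)}$, pull-back followed by composition with $\lambda$ is an isomorphism
$$\Ext^{2p-2}_{S_0}(V^{(1)},V^{(1)})\simeq\Ext^{2p-2}_S(q^*V^{(1)},L).$$
The bundle $q^*V$ on $S$ has the required property.
\end{proof}

\end{document}
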